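# A short proof that compact spherical pairs are weakly symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, and independently Akhiezer and Vinberg, proved that $G/H$ is weakly symmetric whenever $(G,H)$ is a spherical pair with $G$ compact, connected and simple. We give a short uniform proof, valid for every compact connected $G$ and every closed spherical subgroup $H$. It uses only the textbook theory of compact Lie groups. No classification is needed, not even that of root systems.

## 1. Introduction

Let $G$ be a compact connected Lie group. A closed subgroup $H$ is *spherical* if $\dim V^H\le 1$ for every irreducible complex representation $V$ of $G$.

Give $M=G/H$ a $G$-invariant Riemannian metric, and let $\mu$ be an isometry with $\mu G\mu^{-1}=G$ and $\mu^2\in G$. Following Selberg, $M$ is *weakly symmetric with respect to $G$ and $\mu$* if for all $x,y\in M$ there is $g\in G$ with $gx=\mu y$ and $gy=\mu x$.

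A *Weyl involution* of $G$ is an automorphism $\theta$ such that $\theta^2=1$ and $\theta(t)=t^{-1}$ on some maximal torus.

**Theorem.** *Let $H$ be a closed spherical subgroup of a compact connected Lie group $G$. Then some Weyl involution $\theta$ of $G$ preserves $H$. For every $G$-invariant Riemannian metric on $G/H$, the map $\mu(gH)=\theta(g)H$ is an involutive isometry, and $G/H$ is weakly symmetric with respect to $G$ and $\mu$.*

Taking $G$ simple gives Theorem 1.1 of Nguyen [Ng]. The subgroup $H$ need not be connected.

### Previous proofs

I know of three routes to this result.

1. Nguyen [Ng] goes through Krämer's classification [Kr] of spherical subgroups of simple groups, and studies the isotropy representation of each entry.
2. Akhiezer and Vinberg [AV] treat all real reductive algebraic groups. They deduce weak symmetry from the existence of a Weyl involution preserving $H$. Their proof of existence relies on Krämer's list; see the introductions of [Ak] and [AP].
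3. Akhiezer and Cupit-Foutou [AC, Proposition 4.11] show that a spherical subgroup of a complex reductive group is conjugate to its image under the split real structure. This can replace the case check, but it rests on Losev's uniqueness theorem for spherical homogeneous spaces [Lo]. Losev's proof again uses classification results. The later proof of his theorem by Avdeev and Cupit-Foutou [AvC] uses the moduli theory of affine spherical varieties.

### What is new

The statement is known, and the use of a Weyl involution is the strategy of [AV]. The difficulty is to find one that preserves $H$. For a general subgroup there is none: $SO(5)\subset SO(10)$, embedded by the adjoint representation, is an example [AP, §6].

The new contribution is a direct construction of this involution (Proposition 3). It replaces Krämer's classification or Losev's theorem by one inequality between numbers of roots, together with a variant of the usual proof that simple roots are linearly independent. The inequality follows from Weyl's two formulas (Lemma 2). Sections 2 and 5 contain known steps, proved here so that the argument is complete.

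### Background used

We use root space decompositions, highest weight theory, the Peter–Weyl theorem, and Weyl's character and integration formulas; see [BD].

We also use the standard fact that every maximal torus of $G$ is inverted by some Weyl involution (see [Ak, §2]). To obtain it, take the Chevalley involution on $[\mathfrak g,\mathfrak g]$ and $-1$ on the centre of $\mathfrak g$. The resulting automorphism of the universal cover inverts its centre, so it descends to $G$.

Throughout, $H$ is spherical and $K$ is its identity component.

## 2. Passing to the identity component

**Lemma 1** (Krämer [Kr]). *The subgroup $K$ is spherical.*

*Proof.* Let $V$ be an irreducible unitary representation of $G$ with highest weight vector $v_+$, and let $h_1,\dots,h_d$ represent $H/K$. The vector $v_+^{\otimes d}$ generates an irreducible subrepresentation $U\subset V^{\otimes d}$ consisting of symmetric tensors.

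For $v\in V^K$, let $P(v)$ be the orthogonal projection of $h_1v\otimes\dots\otimes h_dv$ to $U$. Elements of $H$ permute these factors, so $P(v)\in U^H$. If $v\ne0$, then
$$\langle P(v),(gv_+)^{\otimes d}\rangle=\prod_i\langle h_iv,gv_+\rangle$$
is a product of nonzero real-analytic functions of $g$. Since $G$ is connected, $P(v)\neq0$.

As $\dim U^H\le1$, we may regard $P$ as a complex homogeneous polynomial of degree $d\geq 1$ on $V^K$. It has no nontrivial zero, so $\dim V^K\le1$. ∎

## 3. Counting roots

Choose maximal tori $S\subset K$ and $T\subset G$ with $S\subset T$. Let $\Phi\subset\mathfrak t^*$ and $\Psi\subset\mathfrak s^*$ be the root systems of $G$ and $K$, with Weyl groups $W_G$ and $W_K$. Choose positive roots in each, and let $\Pi$ be the set of simple roots of $K$. For a weight $\lambda$, write $e^\lambda$ for the character $\exp X\mapsto e^{i\lambda(X)}$.

For $I\subset\Pi$ put
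$$\Psi_I=\Psi\cap\operatorname{span}I,\qquad \Phi_I=\{\beta\in\Phi:\ \beta|_{\mathfrak s}\in\operatorname{span}I\}.$$

**Lemma 2.** *We have $|\Phi_I|\le 2|\Psi_I|+2|I|$. In particular, taking $I=\emptyset$, no root of $G$ vanishes on $\mathfrak s$.*

This is the familiar dimension bound for spherical subgroups, applied to the centralizers of a subtorus of $S$. We prove it directly. Extracting root data from the numbers $\dim V^K$ by Weyl's formulas is in the spirit of Larsen and Pink [LP].

*Proof.* For a trigonometric polynomial $f$ on $T$, let $\|f\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. Let
$$D_G=\prod_{\beta\in\Phi^+}(1-e^{-\beta}),\qquad D_K=\prod_{a\in\Psi^+}(1-e^{-a}).$$

Suppose $f\ge0$, and expand $F=\sum_{w\in W_G}wf$ in irreducible characters of $G$, as $F=\sum c_\lambda\chi_\lambda$. By the character formula, $c_\lambda$ is the coefficient of $e^\lambda$ in $FD_G$. Each $w$ multiplies $D_G$ by a sign and a character of $T$, so
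$$\sum|c_\lambda|\le\|FD_G\|\le|W_G|\,\|fD_G\|.$$
The integration formula for $K$ and Lemma 1 now give
$$\int_S f|D_K|^2\le\int_SF|D_K|^2=|W_K|\sum_\lambda c_\lambda\dim V_\lambda^K\le|W_K|\,|W_G|\,\|fD_G\|.\tag{1}$$

We apply (1) to the product of Fejér kernels
$$f_n=\prod_{\beta\in\Phi_I}\frac{1+e^{-\beta}+\dots+e^{-(n-1)\beta}}{n}.$$
It is nonnegative, because the factors for $\beta$ and $-\beta$ are complex conjugates.

*The right side of (1).* Each factor of $f_n$ has norm $1$. Multiplying the factor for $\beta$ by $1-e^{-\beta}$ gives $(1-e^{-n\beta})/n$, which has norm $2/n$. Hence
$$\|f_nD_G\|=O\big(n^{-|\Phi_I|/2}\big).\tag{2}$$

*The left side of (1).* Let $Z\subset S$ be the subtorus with Lie algebra $\mathfrak z=\bigcap_{a\in I}\ker a$. The roots of $G$ and $K$ that vanish on $\mathfrak z$ are exactly those in $\Phi_I$ and $\Psi_I$.

Let $B$ be a small ball about $0$ in a complement of $\mathfrak z$ in $\mathfrak s$. It has dimension $|I|$, and is a point if $I=\emptyset$. The map $(z,Y)\mapsto z\exp Y$ embeds $Z\times B$ in $S$, and Haar measure becomes $dz\,dY$. Rescaling $Y$ gives
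$$n^{|I|+|\Psi_I|}\int_Sf_n|D_K|^2\ \ge\ \int_{Z\times B}n^{|\Psi_I|}\,\big(f_n|D_K|^2\big)\big(z\exp(Y/n)\big)\,dz\,dY .$$
Since $|D_K|^2=\prod_{a\in\Psi}|1-e^a|$, the integrand on the right converges to
$$\prod_{\beta\in\Phi_I}\left|\frac{\sin(\beta(Y)/2)}{\beta(Y)/2}\right|\ \prod_{a\in\Psi_I}|a(Y)|\ \prod_{a\in\Psi\setminus\Psi_I}|1-e^a(z)|,$$
where $(\sin 0)/0$ means $1$. This limit is positive almost everywhere. By Fatou's lemma, there is $c>0$ such that for large $n$
$$\int_Sf_n|D_K|^2\ge c\,n^{-|I|-|\Psi_I|}.\tag{3}$$

Together, (1), (2) and (3) give $|\Phi_I|/2\le|I|+|\Psi_I|$. ∎

## 4. Constructing the involution

**Proposition 3.** *Some Weyl involution of $G$ preserves $K$.*

*Proof.* A bar denotes conjugation of $\mathfrak g_{\mathbb C}$ with respect to $\mathfrak g$. For each $a\in\Pi$ choose a root vector $X_a\in\mathfrak k_{\mathbb C}$. Then $\bar X_a$ is a root vector for $-a$. The algebra $\mathfrak k_{\mathbb C}$ is generated by $\mathfrak s$ and the vectors $X_a,\bar X_a$, and
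$$[X_a,\bar X_b]=0\qquad(a\ne b).\tag{4}$$

Decompose $X_a$ into root vectors of $G$:
$$X_a=\sum_{\beta\in\Sigma_a}x_\beta,\qquad 0\ne x_\beta\in\mathfrak g_\beta .$$
Every $\beta\in\Sigma_a$ restricts to $a$ on $\mathfrak s$, so the sets $\Sigma_a$ are disjoint. Let $\Sigma$ be their union.

Let $\theta_0$ be any Weyl involution inverting $T$. The map $\sigma(X)=\overline{\theta_0X}$ is an antilinear involutive automorphism of $\mathfrak g_{\mathbb C}$. It commutes with the bar and preserves each root space. Thus
$$\sigma(x_\beta)=u_\beta x_\beta,\qquad |u_\beta|=1\qquad(\beta\in\Sigma).$$
We shall remove all the phases $u_\beta$ with a single element of $T$. Fix a $W_G$-invariant inner product on $\mathfrak t^*$.

**Step 1.** *Suppose that $\beta\in\Sigma_a$ and $\gamma\in\Sigma_b$ are distinct and $(\beta,\gamma)>0$. Then $a\ne b$, the sets $\Sigma_a=\{\beta,\beta'\}$ and $\Sigma_b=\{\gamma,\gamma'\}$ have exactly two elements each, and*
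$$\beta-\beta'-\gamma+\gamma'=0,\qquad u_\beta\, u_{\beta'}^{-1}\,u_\gamma^{-1}\,u_{\gamma'}=1.\tag{5}$$

Indeed, $\beta-\gamma$ is a root, so $[x_\beta,\bar x_\gamma]\ne0$. This root restricts to $a-b$, so $a\ne b$ by Lemma 2. The term $[x_\beta,\bar x_\gamma]$ must cancel in (4). Hence there are $\beta'\in\Sigma_a\setminus\{\beta\}$ and $\gamma'\in\Sigma_b\setminus\{\gamma\}$ with $\beta'-\gamma'=\beta-\gamma$.

For $0\ne\nu\in\mathfrak s^*$, let $m(\nu)$ be the number of roots of $G$ restricting to $\nu$. It is the multiplicity of the weight $\nu$ in the $K$-module $\mathfrak g_{\mathbb C}$, so $m$ is $W_K$-invariant. Take $I=\{a,b\}$.

- We have $m(a),m(b)\ge2$. Every root in $\Psi_I$ is $W_K$-conjugate to $a$ or $b$, so $m\ge2$ on $\Psi_I$.
- We have $m(a-b)\ge1$, and $a-b\notin\Psi$. The reflection in $a$ sends $a-b$ to $-(ra+b)$, where $r=1-\langle b,a^\vee\rangle\ge1$. So $m\ge1$ at the four distinct points $\pm(a-b)$, $\pm(ra+b)$, none of which lies in $\Psi$.

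This already accounts for $2|\Psi_I|+4$ elements of $\Phi_I$, the most that Lemma 2 allows. Therefore $m(a)=m(b)=2$, so $\Sigma_a=\{\beta,\beta'\}$ and $\Sigma_b=\{\gamma,\gamma'\}$.

The component of (4) in $\mathfrak g_{\beta-\gamma}$ now reads
$$[x_\beta,\bar x_\gamma]=-[x_{\beta'},\bar x_{\gamma'}]\neq 0.$$
Applying $\sigma$ gives $u_\beta\bar u_\gamma=u_{\beta'}\bar u_{\gamma'}$. This proves (5).

**Step 2.** *If $\sum_{\beta\in\Sigma}n_\beta\beta=0$ with $n_\beta\in\mathbb Z$, then $\prod u_\beta^{n_\beta}=1$.*

Suppose not, and take a counterexample with the fewest nonzero coefficients. Restricting to $\mathfrak s$ and using the linear independence of $\Pi$ gives
$$\sum_{\beta\in\Sigma_a}n_\beta=0\qquad\text{for every }a\in\Pi.\tag{6}$$
In particular, coefficients of both signs occur. The vector
$$\xi=\sum_{n_\beta>0}n_\beta\beta=\sum_{n_\gamma<0}|n_\gamma|\gamma$$
is nonzero, since it restricts to a nonempty sum of simple roots of $K$. Expanding $(\xi,\xi)>0$ with one expression in each slot, we find $\beta,\gamma$ with $n_\beta>0>n_\gamma$ and $(\beta,\gamma)>0$.

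Take $\beta',\gamma'$ as in Step 1. By (6), $n_{\beta'}=-n_\beta$ and $n_{\gamma'}=-n_\gamma\ne0$. Subtract $n_\beta$ times the linear relation in (5) from our relation. This removes $\beta$ and $\beta'$ and introduces no new root. By (5), it leaves the product of phases unchanged. We have found a smaller counterexample, a contradiction.

**Step 3.** By Step 2, $\beta\mapsto u_\beta$ extends to a homomorphism $\mathbb Z\Sigma\to U(1)$. Since $U(1)$ is divisible, it extends further to the character lattice of $T$. Every homomorphism from that lattice to $U(1)$ is evaluation at a point of $T$. So there is $t\in T$ with $e^\beta(t)=u_\beta$ for all $\beta\in\Sigma$.

Put $\theta(g)=\theta_0(tgt^{-1})$. Then $\theta$ inverts $T$, and $\theta^2=1$ because $\theta_0(t)=t^{-1}$. Moreover,
$$\theta(x_\beta)=u_\beta\,\theta_0(x_\beta)=u_\beta\,\overline{u_\beta x_\beta}=\bar x_\beta\qquad(\beta\in\Sigma).$$
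Thus $\theta$ preserves $\mathfrak s$ and exchanges each $X_a$ with $\bar X_a$. It therefore preserves $\mathfrak k_{\mathbb C}$, and hence $K$. ∎

## 5. Proof of the Theorem

The remaining argument is the standard converse to Gelfand's trick; compare [AV] and [AP, §4].

Take $\theta$ from Proposition 3. For an irreducible unitary representation $V$ of $G$, put
$$\varphi_V(g)=\int_K\chi_V(gk)\,dk .$$
By Lemma 1, either $V^K=0$ and $\varphi_V=0$, or $V^K$ is spanned by a unit vector $v$ and $\varphi_V(g)=\langle gv,v\rangle$. So averaging any matrix coefficient of $V$ over $K$ on both sides gives a multiple of $\varphi_V$. By the Peter–Weyl theorem, the $\varphi_V$ span a uniformly dense subspace of $C(K\backslash G/K)$. In particular, they separate double cosets.

The class functions $\chi_V(\theta(g))$ and $\chi_V(g^{-1})$ agree on $T$, hence on $G$. Since $\theta(K)=K$,
$$\varphi_V(\theta(g))=\int_K\chi_V(\theta(gk))\,dk=\int_K\chi_V(k^{-1}g^{-1})\,dk=\varphi_V(g^{-1}).$$
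Therefore
$$\theta(g)\in Kg^{-1}K\qquad\text{for all }g\in G.\tag{7}$$

Taking $g\in H$ in (7) shows that $\theta$ preserves $H$. So $\mu(gH)=\theta(g)H$ is a well-defined diffeomorphism of $G/H$, with $\mu^2=1$ and $\mu g\mu^{-1}=\theta(g)$.

Let $x=pH$ and $y=qH$. By (7), we can write $\theta(q^{-1}p)=k\,p^{-1}q\,k'$ with $k,k'\in K$. Then $g=\theta(q)kp^{-1}$ satisfies
$$gx=\theta(q)H=\mu y,\qquad gy=\theta(q)\,\theta(q^{-1}p)H=\mu x .$$

Finally, for any $G$-invariant Riemannian metric,
$$\operatorname{dist}(\mu x,\mu y)=\operatorname{dist}(gy,gx)=\operatorname{dist}(x,y).$$
So $\mu$ is an isometry, and $G/H$ is weakly symmetric with respect to $G$ and $\mu$. ∎
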